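\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\HS}{\sigma^{\rm HS}}
\newcommand{\dHS}{\dot{\sigma}^{\rm HS}}
\newcommand{\pss}{p^{\rm ss}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\av}[1]{\overline{#1}^{\,\tau}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arctanh}{arctanh}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title{Optimal speed limit with Hatano-Sasa entropy production for Markov jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the graph of a Markov jump process enters speed limit inequalities with the Hatano-Sasa excess entropy production.
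First, we prove an inequality that combines this entropy production with the Wasserstein distance on an arbitrary weighted graph.
It extends Shiraishi's weighted speed limit and strengthens the known bound with the total variation distance.
Second, we obtain the exact infimum of the Hatano-Sasa entropy production for given endpoints and activity, as a duality formula over the cycles of the graph.
This settles a problem left open by Shiraishi: the unmodified Wasserstein speed limit holds with the Hatano-Sasa entropy production precisely on block graphs, and fails by at least a factor of two on all other graphs.
Third, we find, up to a universal constant, the largest norm that obeys a speed limit of this form.
At large fixed activity, the optimal cost of transport over a distance $\ell$ grows as $\ell^2$ on a chain, as $(\ln \ell)^2$ on a ladder, and as $(\ln\ln \ell)^2$ on lattices of dimension two or more.
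\end{abstract}

\tableofcontents

\section{Introduction}

Entropy production measures the irreversibility of a stochastic process, and the second law states that it is nonnegative~\cite{Sei12}.
Speed limit inequalities sharpen this statement for operations of finite duration.
For Markov jump processes, they bound the product of the entropy production and the mean number of jumps from below by a squared distance between the initial and final distributions.

The first such bound used the total variation distance~\cite{SFS18}, which ignores how far probability has to travel.
It was improved by the L$^1$-Wasserstein distance on the graph of allowed transitions~\cite{Dec22,VS23,VS23b}.
Shiraishi gave a version with the pseudo entropy production on weighted graphs~\cite{Shi24}, and general notions of activity have since been treated~\cite{NYI25}.
These bounds are attainable, so that the minimization of the total entropy production at fixed activity is well understood.

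When stationary currents flow, the total entropy production grows even if the distribution does not change, and one turns to an excess entropy production.
The excess entropy production of Maes-Neto\v{c}n\'{y} type obeys a Wasserstein speed limit~\cite{Kol22,Kol24}.
For the smaller Hatano-Sasa (HS) entropy production~\cite{HS01}, the standard speed limits use the total variation distance~\cite{SFS18,VVH20}, as do their nonlinear refinements~\cite{Lee22,FED22}.
Hamazaki obtained a bound for observables in which a background current is subtracted from the speed~\cite{Ham22}.
Delvenne and Falasco found that the HS entropy production can be lowered, to a limited extent, at the expense of housekeeping dissipation~\cite{DF24}.
Kolchinsky {\it et al.}\ contrasted the two excess entropy productions on a driven ring, and associated the HS one with the total variation speed rather than the Wasserstein speed~\cite{Kol24}.
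Optimal slow driving within a given parametric family has also been studied~\cite{MJ16,SLK26}.

To our knowledge, these studies leave the following problems open.
\begin{itemize}
\item Reference~\cite{Shi24} singled out the HS entropy production and the Wasserstein distance as the strongest pair, and showed that the existing proof technique cannot join them. What inequality does join them, and on which graphs does it take the ideal form?
\item What is the least HS entropy production needed for a given transformation on a given graph?
\item Does this cost grow with the length of the transport, and at what rate?
\end{itemize}
We answer all three, after fixing the notation in Sec.~\ref{s:frame}.

In Sec.~\ref{s:ineq}, we decompose the stationary flux into cycles and derive a Wasserstein speed limit with the HS entropy production for an arbitrary metric.
It gives the weighted inequality of Ref.~\cite{Shi24} when stationary currents vanish, and it always implies the total variation bound.

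In Sec.~\ref{s:opt}, we prove our main result, an exact formula for the infimum of the HS entropy production (Theorem~\ref{t:opt}).
For slow driving, it yields a distance that is dual to the variance of observables on cycles.
We use this distance to classify the graphs on which the ideal inequality holds.

In Sec.~\ref{s:length}, we derive a speed limit that is valid at every activity and whose distance is optimal up to a universal constant.
We then evaluate the cost of transport on ladders and lattices.
Neither the total variation distance nor the Wasserstein distance gives its correct order.

\section{Basic framework}\label{s:frame}

\subsection{Processes and thermodynamic quantities}

Let $G$ be a finite connected graph on a set $\Omega$ of at least two states.
A {\it process on $G$} is a solution of
\begin{equation}
\frac{d}{dt}p_i=\sum_{j(\neq i)}(R_{ij}p_j-R_{ji}p_i),\qquad 0\le t\le\tau,
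\end{equation}
where the rates $R_{ij}(t)$ are piecewise continuous, positive when $ij$ is an edge, and zero for other $i\ne j$.
With several baths, $R=\sum_\nu R^\nu$ is the total rate.
We write $p=p(0)$, $p'=p(\tau)$ and $v=p'-p$, and denote time averages by $\av{X}$.
For a function $f$ on $\Omega$, we set $f\cdot v=\sum_i f_iv_i$.

Let $\pss$ be the stationary distribution of the instantaneous rate, which is unique and positive.
At each time we define
\begin{equation}
h_i:=\frac{p_i}{\pss_i},\qquad Q_{ij}:=R_{ij}\pss_j,\qquad \tR_{ij}:=\frac{Q_{ji}}{\pss_j}.
\end{equation}
Here $Q$ is the stationary flux and $\tR$ is the dual transition rate.
Sums over $i,j$ below run over ordered pairs of neighboring states.

\begin{dfn}[HS entropy production~\cite{HS01}]
The HS entropy production rate and its pseudo version are
\begin{equation}\label{def-HS}
\dHS:=\sum_{i,j}Q_{ij}h_j\ln\frac{h_j}{h_i},\qquad
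\dot\Pi^{\rm HS}:=\sum_{i,j}Q_{ij}\frac{(h_j-h_i)^2}{h_j+h_i}.
\end{equation}
Their time integrals are $\HS$ and $\Pi^{\rm HS}$.
\end{dfn}

Under local detailed balance, $\HS$ is at most the total entropy production.
The ordinary pseudo entropy production $\Pi$ is the time integral of
$\sum_\nu\sum_{i,j}(R^\nu_{ij}p_j-R^\nu_{ji}p_i)^2/(R^\nu_{ij}p_j+R^\nu_{ji}p_i)$.
If $R=\tR$, the Schwarz inequality in $\nu$ gives $\Pi^{\rm HS}\le\Pi$, with equality for a single bath.

\begin{dfn}[Activity]
For edge weights $w_{ij}=w_{ji}>0$, the weighted activity is $A_w:=\sum_{i,j}w_{ij}^2R_{ij}p_j$.
The case $w=1$ is the usual activity $A$.
\end{dfn}

\subsection{Wasserstein distance and known speed limits}

For a metric $d$ on $\Omega$, we use the L$^1$-Wasserstein distance in its Kantorovich-Rubinstein form
\begin{equation}
\W_d(p,p')=\max\{f\cdot v:\ |f_i-f_j|\le d(i,j)\ \text{for all } i,j\in\Omega\}.
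\end{equation}
We write $\W_{1,w}$ if $d$ is the shortest-path metric with edge lengths $w$, and $\W_1$ if $w=1$.
The metric that equals one for all distinct states gives $\frac12\|p-p'\|_1$.

The inequalities of Refs.~\cite{Shi24} and \cite{VVH20} are, respectively,
\begin{align}
\tau&\ge\frac{2\W_{1,w}^2(p,p')}{\av{A_w}\,\Pi},\label{known-w}\\
\tau&\ge\frac{\|p-p'\|_1^2}{2\av{A}\HS}.\label{known-TV}
\end{align}
The ideal inequality discussed in Ref.~\cite{Shi24} is the case $\kappa=1$ of
\begin{equation}\label{ideal}
\tau\ge\frac{2\W_1^2(p,p')}{\kappa\,\av{A}\HS}.
\end{equation}
All such inequalities are read in product form when a denominator vanishes.

\subsection{Cycles and blocks}

A {\it cycle} $C=(i_1,\dots,i_n)$ is a cyclically ordered sequence of $n\ge2$ distinct states in which consecutive states are neighbors.
In particular, an edge traversed back and forth is a cycle with $n=2$.
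On a given cycle, we abbreviate $f_k=f_{i_k}$ and $w_k=w_{i_ki_{k+1}}$, with $k$ taken modulo $n$.
We set $\chi^C_{ij}=1$ if $j\to i$ is a step of $C$, and $\chi^C_{ij}=0$ otherwise.
For a set $U$ of states, $\bar f_U$ and $\Var_U f$ are the mean and variance of $f$ under the uniform distribution on $U$, and $\osc_Uf=\max_Uf-\min_Uf$.

A {\it block} is a maximal connected subgraph that cannot be disconnected by removing one of its states.
Every edge, and every cycle, lies in exactly one block.
The graph $G$ is a {\it block graph} if all its blocks are complete graphs.
Trees and chains of triangles joined at corners are examples.

\section{Wasserstein speed limit with HS entropy production}\label{s:ineq}

\subsection{Reduction to a single cycle}

The proof of \eqref{known-TV} uses only the fact that $R$ and $\tR$ have the same escape rates, which is insufficient for the Wasserstein distance~\cite{Shi24}.
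We use in addition that $Q$ is a sum of cycles.
This decomposition is classical~\cite{Kal06}.
It has been used to prove sector conditions~\cite{Lan19} and thermodynamic bounds on correlations~\cite{OIK23}.

For a cycle $C$ and a positive vector $x=(x_1,\dots,x_n)$, set $|x|=\sum_kx_k$ and
\begin{equation}
J_C(f,x):=\sum_kx_k(f_{k+1}-f_k),\quad
s_C(x):=\sum_kx_k\ln\frac{x_k}{x_{k+1}},\quad
a_C(x):=\sum_kw_k^2x_k.
\end{equation}
Summation by parts gives, for any constant $c$,
\begin{equation}\label{parts}
J_C(f,x)=\sum_k(f_k-c)(x_{k-1}-x_k).
\end{equation}

\begin{lm}\label{l:dec}
At each time there are coefficients $c_C\ge0$ such that $Q=\sum_Cc_C\chi^C$, where the cycles with $n=2$ contribute $\min(Q_{ij},Q_{ji})$ and the others contribute $(Q_{ij}-Q_{ji})_+$.
For every time-independent $f$,
\begin{equation}\label{dec}
f\cdot\frac{dp}{dt}=\sum_Cc_CJ_C(f,h),\qquad
\dHS=\sum_Cc_Cs_C(h),\qquad
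A_w=\sum_Cc_Ca_C(h).
\end{equation}
\end{lm}

\begin{proof}
By stationarity, the inflow and outflow of $Q$ agree at each state.
This remains true after we subtract the symmetric part $\min(Q_{ij},Q_{ji})$.
If the remainder is nonzero, we follow its positive entries until a state repeats, which gives a cycle with $n\ge3$.
Subtracting the largest possible multiple of this cycle removes a positive entry, so the procedure terminates.
Inserting the result into $R_{ij}p_j=Q_{ij}h_j$ gives \eqref{dec}.
\end{proof}

\begin{lm}\label{l:cyc}
Put $m_k=(x_{k-1}+2x_k)/3$.
For any real numbers $g_k$,
\begin{equation}\label{key}
\Bigl(\sum_kg_k(x_{k-1}-x_k)\Bigr)^2\le2s_C(x)\sum_km_kg_k^2.
\end{equation}
In particular, with $T(x):=\sum_k|x_{k-1}-x_k|$,
\begin{equation}\label{pinsker}
T(x)^2\le2|x|s_C(x),\qquad J_C(f,x)^2\le\tfrac12(\osc_Cf)^2|x|s_C(x).
\end{equation}
\end{lm}

\begin{proof}
We use the elementary estimate behind Pinsker's inequality~\cite{Kem69,VVH20}:
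\begin{equation}
a\ln\frac ab-a+b=\int_0^1\frac{u(a-b)^2}{(1-u)a+ub}\,du\ge\frac{3(a-b)^2}{2(a+2b)}.
\end{equation}
The last step is Jensen's inequality for the density $2u$.
Summing along $C$ gives $2s_C(x)\ge\sum_k(x_{k-1}-x_k)^2/m_k$, and the Schwarz inequality yields \eqref{key}.
Since $\sum_km_k=|x|$, we obtain \eqref{pinsker} from the choices $g_k={\rm sgn}(x_{k-1}-x_k)$ and $g_k=f_k-\frac12(\max_Cf+\min_Cf)$.
\end{proof}

\subsection{Inequality}

\begin{thm}\label{t:W}
Let $d$ be any metric on $\Omega$, and let $\delta_{ij}$ be the $d$-diameter of the block containing the edge $ij$.
Define
\begin{equation}
A^*_d:=\sum_{i,j}\Bigl[d(i,j)^2\min(R_{ij},\tR_{ij})+\delta_{ij}^2(R_{ij}-\tR_{ij})_+\Bigr]p_j.
\end{equation}
Then every process on $G$ satisfies
\begin{equation}\label{main-W}
\tau\ge\frac{2\W_d^2(p,p')}{\av{A^*_d}\,\min(\HS,\Pi^{\rm HS})}.
\end{equation}
\end{thm}

\begin{proof}
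Let $f$ attain $\W_d(p,p')$.
Put $\delta_C=d(i,j)$ for a cycle $C=(i,j)$, and let $\delta_C$ be the diameter of the block containing $C$ for a longer cycle.
Then $\osc_Cf\le\delta_C$.
Lemma~\ref{l:dec} and $Q_{ji}h_j=\tR_{ij}p_j$ give $\sum_Cc_C\delta_C^2\sum_{i\in C}h_i=A_d^*$.
By \eqref{dec}, \eqref{pinsker} and the Schwarz inequality,
\begin{equation}
\Bigl|f\cdot\frac{dp}{dt}\Bigr|\le\sum_Cc_C\Bigl(\tfrac12\delta_C^2s_C(h)\sum_{i\in C}h_i\Bigr)^{1/2}\le\sqrt{\tfrac12A_d^*\dHS}.
\end{equation}
Integrating and applying the Schwarz inequality in time, we get $2\W_d^2\le\tau\av{A_d^*}\HS$.

For $\Pi^{\rm HS}$, replace $s_C(x)$ by $\sum_k(x_{k-1}-x_k)^2/(x_{k-1}+x_k)$ and $m_k$ by $(x_{k-1}+x_k)/2$.
Then \eqref{key} is just the Schwarz inequality, and the remaining steps are unchanged.
\end{proof}

\subsection{Relation to known inequalities}

Take first the shortest-path metric with weights $w$.
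If stationary currents vanish, then $R=\tR$, $A_d^*\le A_w$ and $\Pi^{\rm HS}\le\Pi$, so that \eqref{main-W} implies \eqref{known-w}.
If they do not vanish, \eqref{main-W} still contains no housekeeping dissipation.
The price is a larger weight on the irreversible part of the rates.

Next, let $d_{\rm b}$ be the graph distance after every block has been made complete.
It counts the blocks that a path must cross.
In this case $A^*_{d_{\rm b}}=A$, and hence
\begin{equation}\label{block-SL}
\tau\ge\frac{2\W_{d_{\rm b}}^2(p,p')}{\av{A}\HS}\ge\frac{\|p-p'\|_1^2}{2\av{A}\HS}.
\end{equation}
This strengthens \eqref{known-TV} with no further assumption.
For transport between the two ends of a chain of $K$ driven rings, joined at single states, the gain is a factor $K^2$.

Finally, let $\delta$ be the largest diameter of a block in the unweighted graph distance.
For this distance $A_d^*\le\delta^2A$, so that \eqref{ideal} holds with $\kappa=\delta^2$.
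We show in Sec.~\ref{s:which} that this dependence on $\delta$ is sharp.

\section{Optimal speed limit}\label{s:opt}

\subsection{Inequality and its attainability}

We now keep the full contribution of each cycle.

\begin{dfn}[Cycle function and its dual]
For a function $f$ on $\Omega$, a vector $v$ with $\sum_iv_i=0$, and $N>0$, we define
\begin{align}
\Lambda(f)&:=\max_C\ \sup_{x>0}\frac{J_C(f,x)-s_C(x)}{a_C(x)},\label{def-L}\\
S(v,N)&:=\sup_f\,[\,f\cdot v-N\Lambda(f)\,].
\end{align}
\end{dfn}

The function $\Lambda$ depends only on the weighted graph.
It is finite because $s_C\ge0$, nonnegative because $x$ may be constant, and convex as a supremum of affine functions.
It is unchanged when a constant is added to $f$.

For a flux $F=(F_{ij})$ on the directed edges, put $(\partial F)_i=\sum_j(F_{ij}-F_{ji})$ and $a(F)=\sum_{i,j}w_{ij}^2F_{ij}$.
Let $N_0(v)$ be the minimum of $a(F)$ over $F\ge0$ with $\partial F=v$.
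This is the Wasserstein distance for the edge lengths $w^2$.
Every process has $\tau\av{A_w}>N_0(v)$, because a positive constant can be subtracted from its time-integrated flux without changing $v$.

\begin{thm}\label{t:opt}
Every process on $G$ satisfies
\begin{equation}\label{main-opt}
\HS\ge S\bigl(p'-p,\ \tau\av{A_w}\bigr).
\end{equation}
Conversely, let $p$ and $p'$ be positive distributions, $\tau>0$, and $N>N_0(p'-p)$.
Then the infimum of $\HS$ over the processes on $G$ from $p$ to $p'$ with $\tau\av{A_w}=N$ equals $S(p'-p,N)$.
\end{thm}

Thus, for positive endpoints, \eqref{main-opt} implies every valid lower bound on $\HS$ in terms of the graph, the endpoints, the duration and the average activity.

\begin{proof}
By definition, $s_C(h)\ge J_C(f,h)-\Lambda(f)a_C(h)$.
We multiply by $c_C$, sum using \eqref{dec}, and integrate over time.
Taking the supremum over $f$ gives \eqref{main-opt}.
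The converse takes three steps.

First, we observe that $\dHS$ is determined by the flux $F_{ij}=R_{ij}p_j>0$ alone.
Indeed, the stationarity condition reads
\begin{equation}\label{h-eq}
\sum_j\Bigl(\frac{F_{ij}}{h_j}-\frac{F_{ji}}{h_i}\Bigr)=0\qquad\text{for all }i.
\end{equation}
By irreducibility, this fixes $h$ up to a factor, without reference to $p$.
We may therefore write $\dHS=s(F):=\sum_{i,j}F_{ij}\ln(h_j/h_i)\ge0$, and $s(\lambda F)=\lambda s(F)$ for $\lambda>0$.
Define
\begin{equation}\label{def-Phi}
\Phi(v,N):=\inf\Bigl\{\sum_{m=1}^Ms(F^m):\ \sum_m\partial F^m=v,\ \sum_ma(F^m)=N\Bigr\},
\end{equation}
where the infimum is over all finite families of positive fluxes.

Second, we show that $\Phi\le S$.
Adding a positive constant to a minimizer for $N_0(v)$ shows that $\Phi$ is finite on the open convex cone $\{(v,N):\sum_iv_i=0,\ N>N_0(v)\}$.
It is subadditive and positively homogeneous, and hence convex.
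A finite convex function on an open convex set has a supporting hyperplane at every point~\cite{Roc70}.
By homogeneity, this hyperplane passes through the origin.
For the given $(v,N)$, there are thus $f$ and $\mu$ such that
\begin{equation}\label{support}
\Phi(v,N)=f\cdot v-\mu N,\qquad s(F)\ge f\cdot\partial F-\mu\,a(F)\quad\text{for all }F>0.
\end{equation}
Take any cycle $C$ and any $x>0$.
Let $h$ equal $x$ on $C$ and $1$ elsewhere, and put
\begin{equation}\label{Fep}
F^\ep_{ij}:=(\chi^C_{ij}+\ep)h_j
\end{equation}
on all directed edges.
This $h$ solves \eqref{h-eq} for $F^\ep$.
As $\ep\to0$, the quantities $s(F^\ep)$, $f\cdot\partial F^\ep$ and $a(F^\ep)$ therefore tend to $s_C(x)$, $J_C(f,x)$ and $a_C(x)$.
Now \eqref{support} gives $\mu\ge\Lambda(f)$, and so $\Phi(v,N)\le f\cdot v-N\Lambda(f)\le S(v,N)$.

Third, we realize any family in \eqref{def-Phi} by time sharing, a standard device in optimal control.
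Divide $[0,\tau]$ into $K$ equal rounds, each with $M$ equal slots.
In the $m$-th slot of each round, prescribe the flux $F(t)=(M/\tau)F^m$, and define $p(t)=p+\int_0^t\partial F\,dt'$.
At the end of each round, $p(t)$ lies on the segment from $p$ to $p'$, and in between it stays within $O(1/K)$ of this segment.
It is therefore positive for large $K$.
The rates $R_{ij}(t)=F_{ij}(t)/p_j(t)$ then define a process on $G$ with $p(\tau)=p'$, $\tau\av{A_w}=N$ and $\HS=\sum_ms(F^m)$.
Hence the infimum of $\HS$ is at most $\Phi\le S$.
\end{proof}

Suppose that $w=1$ and that only the cycles with $n=2$ are kept in \eqref{def-L}.
With $x=\frac12(1+z,1-z)$, we find $\Lambda(f)=\sup_{|z|<1}[Lz-2z\arctanh z]$, where $L$ is the Lipschitz constant of $f$.
This gives $S=2\W_1\arctanh(\W_1/N)$, the known minimum of the total entropy production~\cite{Dec22,NYI25}.
The longer cycles thus account for the entire difference between the two optimization problems.

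\subsection{Slow-driving limit}

For large $N$, the optimization over $x$ can be carried out explicitly.

\begin{dfn}[Cycle-variance distance]
We define
\begin{equation}
V(f):=\max_C\frac{\sum_k(f_k-\bar f_C)^2}{\sum_kw_k^2},\qquad
\D(v):=\max\Bigl\{f\cdot v:\ V(f)\le\frac14\Bigr\}.
\end{equation}
\end{dfn}

Since $G$ is connected, $2\sqrt V$ is a norm on functions modulo constants, and $\D$ is its dual norm.
The constraints from the cycles with $n=2$ are exactly the Lipschitz conditions $|f_i-f_j|\le w_{ij}$.
For $w=1$ we have $V(f)=\max_C\Var_Cf$, and $\Var_Cf\le\frac14(\osc_Cf)^2$ gives
\begin{equation}
\tfrac12\|p-p'\|_1\le\W_{d_{\rm b}}(p,p')\le\D(p'-p)\le\W_1(p,p').
\end{equation}

\begin{thm}\label{t:slow}
On every weighted graph,
\begin{equation}\label{slow}
\lim_{N\to\infty}N\,S(v,N)=2\D^2(v).
\end{equation}
\end{thm}

\begin{proof}
We first show that $\Lambda(\ep f)/\ep^2\to V(f)/2$ as $\ep\downarrow0$.
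Fix $C$ and write $Y=\sum_k(f_k-\bar f_C)^2$.

For the lower bound, choose $\phi$ with $\phi_{k-1}-\phi_k=f_k-\bar f_C$, which is possible because the right-hand side sums to zero.
For $x=1+\ep\phi$, we have $J_C(\ep f,x)=\ep^2Y$, $s_C(x)=\ep^2Y/2+O(\ep^3)$ and $a_C(x)=\sum_kw_k^2+O(\ep)$.

For the upper bound, normalize $|x|=1$.
Only those $x$ with $s_C(x)\le\ep J_C(f,x)$ matter.
For them, \eqref{pinsker} gives $s_C(x)\le\frac12(\ep\osc_Cf)^2$ and $T(x)\le\ep\osc_Cf$.
Hence $x_k=1/n+O(\ep)$ uniformly.
By \eqref{parts} and \eqref{key},
\begin{equation}
\ep J_C(f,x)-s_C(x)\le\frac{\ep^2}{2}\sum_km_k(f_k-\bar f_C)^2=\frac{\ep^2Y}{2n}+O(\ep^3),
\end{equation}
while $a_C(x)=\frac1n\sum_kw_k^2+O(\ep)$.
The two bounds agree, and there are finitely many cycles.

Now write $NS(v,N)=\sup_g[g\cdot v-N^2\Lambda(g/N)]$, with $g$ taken modulo constants.
The functions in brackets are concave and converge pointwise to $g\cdot v-V(g)/2$.
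They therefore converge uniformly on compact sets~\cite{Roc70}.
They vanish at $g=0$, and their limit is negative on a sufficiently large sphere.
By concavity, their suprema are attained inside this sphere for large $N$.
Hence the suprema converge to $\sup_g[g\cdot v-V(g)/2]=\sup_{\lambda\ge0}[\lambda\D(v)-\lambda^2/8]=2\D^2(v)$.
\end{proof}

\subsection{On which graphs does the ideal inequality hold?}\label{s:which}

From now on we set $w=1$.
Let $\kappa(G)$ be the smallest $\kappa$ for which \eqref{ideal} holds for all processes on $G$.
We do not claim as new that driving along cycles can spoil the ideal inequality; see Refs.~\cite{DF24,Kol24}.
The following theorem tells exactly when this happens.

\begin{thm}\label{t:class}
If $G$ is a block graph, then $\kappa(G)=1$.
Otherwise $2\le\kappa(G)\le\delta^2$, where $\delta$ is the largest diameter of a block.
For every $\delta$, the supremum of $\kappa(G)$ over the graphs with this value of $\delta$ is $\delta^2$.
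\end{thm}

\begin{proof}
The bound $\kappa(G)\le\delta^2$ follows from Theorem~\ref{t:W}, and block graphs have $\delta=1$.

Theorems~\ref{t:opt} and \ref{t:slow} give $\W_1^2(p,p')\le\kappa(G)\D^2(p'-p)$ for all positive $p$ and $p'$.
Let $f$ be nonconstant and 1-Lipschitz.
By the duality of norms, some $v\ne0$ with zero sum satisfies $f\cdot v=2\sqrt{V(f)}\,\D(v)$.
After rescaling, $v$ is a difference of positive distributions.
Since $f\cdot v\le\W_1$, we obtain
\begin{equation}\label{kappa-low}
\kappa(G)\ge4\Var_Cf\qquad\text{for every cycle } C \text{ and every 1-Lipschitz } f.
\end{equation}
A single edge gives $\kappa(G)\ge1$.

Suppose that some block is not complete.
It contains two nonadjacent states with a common neighbor $z$, and these two states remain connected when $z$ is removed.
Take a shortest path between them that avoids $z$.
Together with $z$, it forms a cycle $C$ with $n\ge4$.
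Let $X$ consist of the first $\lfloor(n-2)/2\rfloor$ states of the path, and put $f_i=\min(2,{\rm dist}(i,X))$.
The path has no chord.
On $C$, the function $f$ is therefore $0$ on $X$, $1$ at $z$ and at the state following $X$, and $2$ at the remaining $\lceil(n-2)/2\rceil$ states.
Thus $\Var_Cf$ equals $1-2/n$ for even $n$ and $1-2/n-1/n^2$ for odd $n$.
In both cases it is at least $1/2$, and \eqref{kappa-low} gives $\kappa(G)\ge2$.

For the last statement, let $\delta\ge2$ and arrange states in layers $0,\dots,\delta$.
Put $M$ states in each end layer and two in each other layer, and join two states whenever their layers differ by at most one.
This graph has diameter $\delta$ and a cycle through all its states.
The layer number is 1-Lipschitz, and its variance on this cycle tends to $\delta^2/4$ as $M\to\infty$.
\end{proof}

The mechanism is visible on a ring of four states.
For $f=(0,1,2,1)$ and $x=(1+\eta,1+\eta,1-\eta,1-\eta)$, we have $J_C=4\eta$, $a_C=4$ and $s_C=4\eta\arctanh\eta$.
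The ratio $2J_C^2/(a_Cs_C)$ tends to $2$ as $\eta\to0$.
The steps along which $x$ is constant carry probability without contributing to the HS entropy production.

\section{Dependence of the cost on the transport length}\label{s:length}

\subsection{Speed limit valid at every activity}

Equation \eqref{slow} is an asymptotic statement.
At finite activity, $x$ can concentrate on a part of a long cycle, and so the variance on such parts also matters.
We call a nonempty set of consecutive states of a cycle an {\it arc}, including the whole cycle.

\begin{dfn}[Arc-variance distance]
We define
\begin{equation}
B(f):=\max_{\text{arcs }I}\Var_If,\qquad
\Hd(v):=\max\Bigl\{f\cdot v:\ B(f)\le\frac14\Bigr\}.
\end{equation}
\end{dfn}

Clearly $\W_{d_{\rm b}}\le\Hd\le\D$.
The quantity $\sqrt B$ is a norm of bounded mean oscillation along cycles, and $\Hd$ is analogous to the Hardy norm in the duality of Fefferman and Stein~\cite{FS72}.

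\begin{thm}\label{t:arc}
Every process on $G$ satisfies
\begin{equation}\label{main-arc}
\tau\ge\frac{\Hd^2(p'-p)}{17\,\av{A}\HS}.
\end{equation}
Conversely, let $\|\cdot\|$ be a norm on zero-sum vectors such that $\tau\ge2\|p'-p\|^2/(\av{A}\HS)$ for every process on $G$.
Then $\|v\|\le33\,\Hd(v)$ for all $v$.
\end{thm}

The proof is given in the Appendix.
We have not optimized the two constants; the point is that they do not depend on $G$.

\subsection{Chains, ladders, and lattices}

Consider the transfer of probability $\eta$ from a state $o$ to a state $o'$ at graph distance $\ell\ge1$.
Then $p'-p=\eta u$, where $u$ is $1$ at $o'$, $-1$ at $o$, and $0$ elsewhere.
On every graph, $\frac12\|p-p'\|_1=\eta$ and $\W_1=\eta\ell$.

\begin{thm}\label{t:growth}
Let
\begin{equation}
g(\ell)=\begin{cases}
\ell&\text{for the chain }\{1,\dots,L\},\\
\ln(2+\ell)&\text{for the ladder }\{1,\dots,L\}\times\{1,2\},\\
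\ln\ln(3+\ell)&\text{for the lattice }\{1,\dots,L\}^q,\ q\ge2,\ L\text{ even}.
\end{cases}
\end{equation}
There are constants $c,c'>0$, independent of $L$, $o$ and $o'$, such that
\begin{equation}
c\,g(\ell)\le\Hd(u)\le\D(u)\le c'g(\ell).
\end{equation}
Moreover, $\Hd(u)\to\infty$ as $\ell\to\infty$, uniformly over all graphs with a given maximal degree.
\end{thm}

By Theorem~\ref{t:arc}, every process performing this transfer obeys
\begin{equation}
\HS\ge\frac{c^2}{17}\,\frac{\eta^2g(\ell)^2}{\tau\av{A}}.
\end{equation}
By Theorems~\ref{t:opt} and \ref{t:slow}, this bound is attained up to a constant factor when the endpoints are positive and $\tau\av{A}$ is sufficiently large.

\begin{proof}
On a chain all cycles are edges, so that $\Hd(u)=\D(u)=\ell$.

We prove the other lower bounds together.
Let $b(r)$ be an integer upper bound on the number of states within distance $r$ of $o$.
Set $r_0=0$ and $r_{m+1}=r_m+b(r_m)$, and define
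\begin{equation}
f_i:=\min\{m:\ {\rm dist}(o,i)\le r_m\}.
\end{equation}
Take an arc $I$.
Let $M=\max_If$, and let $n_m$ be the number of states in $I$ with $f\le m$.
If $m\le M-2$ and $n_m>0$, the connected set $I$ contains a state at each of the distances $r_m+1,\dots,r_{m+1}$ from $o$.
Hence $n_{m+1}-n_m\ge b(r_m)\ge n_m$.
It follows that $n_{M-1-k}\le2^{-k}|I|$ for $k\ge1$, and
\begin{equation}
\Var_If\le\frac1{|I|}\sum_{i\in I}(M-1-f_i)^2\le1+\sum_{k\ge1}(2k-1)2^{-k}=4.
\end{equation}
Thus $B(f/4)\le1/4$, which gives $\Hd(u)\ge f_{o'}/4$.

On the ladder we take $b(r)=4r+2$, so that $r_m+2\le2\cdot5^m$.
On the lattice we take $b(r)=(2r+1)^q$, so that $r_{m+1}+3\le(r_m+3)^{2q}$ and $\ln(r_m+3)\le(2q)^m\ln3$.
Since $\ell\le r_m$ for $m=f_{o'}\ge1$, both lower bounds follow.
For maximal degree $z$ we take $b(r)=(z+1)^r$.
Then the $r_m$ depend only on $z$, and $f_{o'}\to\infty$ as $\ell\to\infty$.

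For the upper bounds, let $f$ be any function with $V(f)\le1/4$.
If $U$ is the set of states of a cycle and $X\subseteq U$ is nonempty, the Schwarz inequality gives
\begin{equation}\label{mean}
|\bar f_X-\bar f_U|\le\tfrac12\sqrt{|U|/|X|}.
\end{equation}

On the ladder, any union of consecutive rungs is the set of states of a cycle.
Let $U$ consist of the rungs from $o$ to $o'$, of which there are at most $\ell+1$.
We pass from $\{o\}$ to its rung and then to $U$, at most doubling the size each time.
Each step changes the mean by at most $1/\sqrt2$.
Doing the same from $o'$, we get $|f_o-f_{o'}|\le\sqrt2\,(1+\lceil\log_2(\ell+1)\rceil)$.

For $q=2$, partition the lattice into $2\times2$ cells.
Any connected union of cells is the set of states of a cycle, by the familiar construction around a spanning tree~\cite{GR01}.
Explicitly, start from the four-cycle of each cell.
For each edge of a spanning tree of the cells, replace the two facing sides by the two lattice edges joining them.
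Each replacement merges two cycles, and no side is used twice.

By a square we mean a square made of cells.
We claim that two squares $X,X'$ of side $\rho$ that contain states at distance at most $2\rho^2$ satisfy
\begin{equation}\label{dumbbell}
|\bar f_X-\bar f_{X'}|\le\sqrt6.
\end{equation}
Indeed, the cells of these two states can be joined through at most $\rho^2$ intermediate cells.
The union $U$ of these cells with $X$ and $X'$ is connected and has at most $6\rho^2$ states.
Applying \eqref{mean} to $X$ and $X'$ proves the claim.

Put $\rho_m=2^{2^m}$, and let $M\ge0$ be the least integer with $2\rho_M^2\ge\ell$.
If $M\ge1$, then $2\rho_M=2\rho_{M-1}^2<\ell\le2L$, so that $\rho_M\le L$ and $M\le\log_2\log_2\ell$.
Also $\rho_0=2\le L$.
For each $m\le M$, we can therefore choose a square $X_m$ of side $\rho_m$ containing $o$.
For $m<M$, the square $X_{m+1}$ has side $\rho_m^2$.
It is tiled by squares of side $\rho_m$, all within distance $2\rho_m^2$ of $o$.
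Averaging \eqref{dumbbell} over these tiles gives $|\bar f_{X_m}-\bar f_{X_{m+1}}|\le\sqrt6$.
In addition, $|f_o-\bar f_{X_0}|\le1$ by \eqref{mean}.
We repeat the construction at $o'$ and compare the two largest squares by \eqref{dumbbell}.
This yields
\begin{equation}
|f_o-f_{o'}|\le2+(2M+1)\sqrt6,
\end{equation}
which is the required bound.
For $q>2$, we change one coordinate at a time.
Each of these $q$ moves has length at most $\ell$ and lies in a two-dimensional slice, whose cycles are cycles of $G$.
\end{proof}

The distinction between $\D$ and $\Hd$ is necessary in general.
Take opposite states on a ring of even length $n$.
The doubling argument applied to arcs gives $\Hd(u)=O(\ln n)$.
On the other hand, the function $f_i=(r-{\rm dist}(o',i))_+$ with $r=\lfloor(n/4)^{1/3}\rfloor$ is 1-Lipschitz and has variance at most $r^3/n\le1/4$ on the ring, so that $\D(u)\ge r$.
By Theorem~\ref{t:arc}, no graph-independent constant allows $\D$ to replace $\Hd$ in \eqref{main-arc}.

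\section{Conclusion}

We have solved the problem of minimizing the HS entropy production at fixed activity on an arbitrary graph.

In Sec.~\ref{s:ineq}, we joined the HS entropy production and the Wasserstein distance in the inequality \eqref{main-W}.
Its special case \eqref{block-SL} strengthens the total variation speed limit using only the block structure of the graph.

In Sec.~\ref{s:opt}, we obtained the optimal bound \eqref{main-opt}.
Its slow-driving limit is governed by a Kantorovich-Rubinstein formula in which the Lipschitz condition on edges is extended to a variance condition on all cycles.
As a consequence, the ideal inequality holds exactly on block graphs.

In Sec.~\ref{s:length}, we found that stationary currents reduce the cost of distant transport drastically, from $\ell^2$ to $(\ln\ln\ell)^2$ on lattices.
On graphs of bounded degree, however, they cannot make it independent of the distance.

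The attainability statements assume full control of the rates.
The protocols in our proof drive cycles almost in one direction, and their housekeeping dissipation may be very large.
The lower bounds hold for all processes, whatever the available control.

\appendix
\section{Proof of Theorem~\ref{t:arc}}

\subsection{Derivation of the inequality}

We show that $\Lambda(f)\le17B$, where $B=B(f)$.
The idea is to cut the cycle at a length scale set by $s_C(x)$, as in form-boundedness estimates for Schr\"odinger operators~\cite{MV05}.

Fix $C$, normalize $|x|=1$, and put $y=\sqrt{2s_C(x)}$.
If $y=0$, then $x$ is constant and $J_C=0$.
Otherwise put $K=\lceil3/y\rceil$.
If $n<2K$, we regard the whole cycle as one arc.
If $n\ge2K$, we partition it into arcs of sizes between $K$ and $2K-1$.
By \eqref{pinsker} and $|x|=1$, we have $T(x)\le\min(y,2)$.
Hence $(2K-1)T(x)\le(6/y+1)T(x)\le8$.

For an arc $I=\{\alpha,\dots,\beta\}$ of the partition, let $X_I=\max(x_{\alpha-1},\dots,x_\beta)$.
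Then
\begin{equation}
X_I\le\frac1{|I|}\sum_{k\in I}x_k+\sum_{k\in I}|x_{k-1}-x_k|.
\end{equation}
It follows that $\sum_I|I|X_I\le9$.
If there is more than one arc, we also have $\sum_IX_I\le1/K+T(x)\le4y/3$.

Let $I^+$ be the arc following $I$, and let $\beta(I)$ be the last index of $I$.
From \eqref{parts},
\begin{equation}\label{split}
J_C(f,x)=\sum_I\sum_{k\in I}(f_k-\bar f_I)(x_{k-1}-x_k)+\sum_Ix_{\beta(I)}(\bar f_{I^+}-\bar f_I).
\end{equation}
Since $m_k\le X_I$ for $k\in I$, \eqref{key} bounds the first term in absolute value by $y(B\sum_I|I|X_I)^{1/2}\le3y\sqrt B$.

The second term vanishes if there is only one arc.
Otherwise $I\cup I^+$ is an arc, of which $I$ occupies a fraction $\theta\in[1/3,2/3]$.
Therefore
\begin{equation}
B\ge\theta(1-\theta)(\bar f_{I^+}-\bar f_I)^2\ge\tfrac29(\bar f_{I^+}-\bar f_I)^2,
\end{equation}
and the second term is at most $(4y/3)\cdot3\sqrt{B/2}=2\sqrt2\,y\sqrt B$ in absolute value.

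Since $(3+2\sqrt2)^2<34$, we obtain $J_C^2\le68Bs_C$, and so $J_C-s_C\le17B$.
Theorem~\ref{t:opt} with $N=\tau\av{A}$ now gives
\begin{equation}
\HS\ge\sup_{\lambda\ge0}\Bigl[\lambda\Hd(v)-\frac{17}{4}N\lambda^2\Bigr]=\frac{\Hd^2(v)}{17N}.
\end{equation}

\subsection{Optimality of the distance}

Let $u_C(x)$ be the zero-sum vector defined by $f\cdot u_C(x)=J_C(f,x)$ for all $f$.
Start from the uniform distribution and keep the flux \eqref{Fep} constant for a short time.
Applying the assumed speed limit to this process and letting $\ep\to0$, we obtain
\begin{equation}\label{test}
2\|u_C(x)\|^2\le|x|s_C(x).
\end{equation}

Let $f$ be nonconstant, and let $I=\{1,\dots,m\}$ be an arc of a cycle $C$ with $\Var_If=B(f)=B>0$.
Note that $m\ge2$.
Put
\begin{equation}
\phi_k=-\frac{1}{2m\sqrt B}\sum_{l=1}^k(f_l-\bar f_I)\quad(k\in I),\qquad\phi_k=0\quad(k\notin I).
\end{equation}
Then $\phi_0=\phi_m=0$ and $|\phi_k|\le1/2$.
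Extending $J_C$ linearly in its second argument, we have $J_C(f,\phi)=\sqrt B/2$.
Let $r_k$ be the distance along $C$ from $k$ to $\{0,\dots,m\}$, and define
\begin{equation}
x^\pm_k=e(r_k)\pm\phi_k,\qquad e(r)=(1+r/m)^{-2}.
\end{equation}
Both vectors are positive.
By linearity, one of them, which we call $x$, has $|J_C(f,x)|\ge\sqrt B/2$.

We have $|x|\le\frac32m+1+2\sum_{r\ge1}e(r)\le4m$.
To bound $s_C(x)$, we use $a\ln(a/b)-a+b\le(a-b)^2/b$.
The steps $(k-1,k)$ with $k\in I$ contribute at most $1/(2m)$ in total.
On every other step, $\phi$ vanishes at both ends, and $r_k$ is either unchanged or changes by one.
Each pair of values $\{r,r+1\}$ occurs at most twice, and
\begin{equation}
\frac{(e(r)-e(r+1))^2}{e(r+1)}\le\frac{16}{m^2}\Bigl(1+\frac rm\Bigr)^{-4},\qquad
\sum_{r\ge0}\Bigl(1+\frac rm\Bigr)^{-4}\le1+\frac m3\le m.
\end{equation}
Hence $s_C(x)\le33/m$, and \eqref{test} gives $\|u_C(x)\|^2\le66$.

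The dual norm of $f$ therefore satisfies $\|f\|_*^2\ge J_C(f,x)^2/66\ge B(f)/264$.
We conclude that
\begin{equation}
\|v\|=\max_{\|f\|_*\le1}f\cdot v\le\max_{B(f)\le264}f\cdot v=\sqrt{1056}\,\Hd(v)\le33\,\Hd(v),
\end{equation}
which completes the proof.

\end{document}
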